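\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\endex{{\hfill$\square$\medskip}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathring{\mathcal B}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Stability and uniqueness of $p$-values]{Stability and uniqueness of likelihood-based $p$-values to all orders and in the tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Likelihood-based pivots that agree to first order can give different $p$-values, and a $p$-value found by unconditional simulation can differ from one that conditions on an ancillary statistic. General comparisons in the presence of nuisance parameters have reached an absolute error of $O_p(n^{-1})$. For every $k$ we give a necessary and sufficient condition for two pivots to yield $p$-values agreeing to $O_p(n^{-k/2})$, and we show that the same condition decides conditional validity. We also treat the tails. The bootstrap $p$-value of the signed root likelihood ratio statistic $R$ approximates the conditional $p$-value with relative error $O_p\{(1+|R|)/n\}$, for $|R|$ up to a constant multiple of $n^{1/2}$. For Wald and score pivots the relative error in general vanishes only for $R=o(n^{1/3})$ with observed information, and for $R=o(n^{1/4})$ with expected information. The rate for $R$ is optimal: in the Cauchy model no statistic does better for both of two exact ancillaries.
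\end{abstract}

\maketitle

\section{Introduction}

A hypothesis about one component of a parametric model can be tested by many statistics derived from the likelihood, all standard normal to first order, and the $p$-value can be calculated with or without conditioning on an ancillary statistic. Two questions result. One concerns uniqueness: when do two pivots give the same $p$-value? The other concerns stability: when does the marginal distribution of a pivot, which is what simulation delivers, agree with its conditional distribution? DiCiccio, Kuffner, Young and Zaretzki (2015), referred to below as DKYZ, treated both questions to an absolute error of $O_p(n^{-1})$ in the sample size $n$. Such a bound says nothing about a $p$-value that is itself smaller than $n^{-1}$, and they left the large deviation behaviour of simulated $p$-values as an open problem. Our aim is to lift the restrictions on both the order and the range. There are three contributions.

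We first characterize agreement to every order. When one pivot is expanded as a series in the other, the $p$-values agree to $O_p(n^{-k/2})$ if and only if the first $k-1$ coefficients do not involve the residual shape of the likelihood (Theorem 3). This holds for the ordinary bootstrap when $k\le3$ and for the iterated bootstrap beyond. The case $k=2$ is the comparison theorem of DKYZ. The same condition, checked against a single reference pivot, is necessary and sufficient for conditional validity (Theorem 2).

We then turn to relative error. The signed root statistic $R$ is stable with relative error $O_p\{(1+r)/n\}$ at all thresholds $0\le r\le cn^{1/2}$, and we find the leading error term (Theorem 1). For other pivots we determine how far into the tail the bootstrap $p$-value stays close to that of $R$, and what happens at the boundary and beyond (Theorem 4). The Wald and score pivots with observed information, which are equivalent to $R$ at second order, break down when $R$ reaches order $n^{1/3}$.

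Finally, one might hope for a procedure that needs no specification of an ancillary and is nevertheless conditionally correct to third order. We show that in general there is none, and that the rate achieved by bootstrapping $R$ cannot be improved in any part of the range (Theorem 5).

\section{Background}

Let $L(\theta)$ be the loglikelihood of a continuous sample $Y=(Y_1,\ldots,Y_n)$, where $\theta=(\psi,\phi)$ has dimension $d$ and $\psi$ is scalar until Section 8. We test $\psi=0$ against $\psi>0$; the other tail follows by a change of sign. Write $\hat\theta=(\hat\psi,\hat\phi)$ and $\tilde\theta=(0,\tilde\phi)$ for the unconstrained and constrained maximum likelihood estimators and $M(\psi)$ for the profile loglikelihood. Put $W=2\{L(\hat\theta)-L(\tilde\theta)\}$ and $R={\rm sgn}(\hat\psi)W^{1/2}$. Probability under $(0,\phi)$ is denoted by $P_\phi$.

The exact $p$-value $p_T$ of a statistic $T$ is $P_\phi(T\ge x)$, evaluated at the observed $x=T$ and the true $\phi$. The bootstrap $p$-value $\hat p_T=\hat p^{(1)}_T$ uses $\tilde\phi$ in place of $\phi$. The iterated version $\hat p_T^{(m+1)}$ is $P_\phi(\hat p_T^{(m)}\le\alpha)$, evaluated at the observed $\alpha=\hat p_T^{(m)}$ and at $\phi=\tilde\phi$ (Beran (1988)). Given a statistic $A$, we call $T$ \emph{stable to order $k$} if, for each $\phi$,
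\[
\sup_x|P_\phi(T\le x\mid A)-P_\phi(T\le x)|=O_p(n^{-k/2}).
\]

Second-order stability of $R$ goes back to McCullagh (1984) and Severini (1990). For models with nuisance parameters it was discussed by DiCiccio, Martin and Stern (2001) and Pierce and Bellio (2006), and derived by DKYZ, who also gave a sufficient condition for other pivots. DiCiccio, Kuffner and Young (2017) showed that bootstrap $p$-values agree to second order with those from the $R^*$ statistic of Barndorff-Nielsen (1986). Third-order agreement is known for canonical parameters of full exponential families, where no ancillary is involved (DiCiccio and Young (2008)). Fraser and Rousseau (2008) showed that several ways of calibrating one given statistic, the repeated bootstrap among them, agree to third order. Tuvaandorj (2026) studies first-order validity of the bootstrap and of a conditional bootstrap in nonregular models.

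Large deviation accuracy has been established for analytic approximations; see Jensen (1992), Barndorff-Nielsen and Wood (1998) and, for an approximation that avoids specifying the ancillary, Skovgaard (1996). McCullagh (1992) found that the Cauchy model has competing exact ancillaries, whose inferences can differ beyond second order. Theorem 5 is built on his example. Two further ideas are borrowed. The normalizing transformation in Lemma 2 is the one that underlies $R^*$, and the gain of a factor $n^{-1}$ at each step in Lemma 4 is the mechanism found by Lee and Young (2005) for the level error of the constrained bootstrap.

\section{Notation and assumptions}

Parameters range over a small ball about $\theta_0=(0,\phi_0)$, and estimates are uniform there. The positive constants $c$ and $C$ may change from line to line. \emph{Smooth} means $N$ times continuously Fr\'echet differentiable, with $N$ as large as the order of the result requires. An event is \emph{negligible} if its probability is $O(e^{-cn})$. We write $h=n^{-1/2}$, $\bar\Phi=1-\Phi$ and $\lambda=\Phi'/\bar\Phi$. Recall that $0<\lambda'<1$, that $\lambda(x)\le1+|x|$, and that $\lambda(x)/x\to1$ as $x\to\infty$.

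Let $(\tau,A)$ be sufficient, with $\tau\in\mathbb R^d$. Let $U$ be a function of $A$ with values in a separable Hilbert space $\cU$, and put $X=n^{1/2}U$. One may think of $\tau$ as $\hat\theta$, and of $U$ as the departure of the observed shape of the likelihood from its expected shape. In place of the formal assumptions on cumulants made by DKYZ, we use the following.

\begin{enumerate}
\item[(A1)] For $(\tau,U)$ in a neighbourhood $\mathcal N$ of $(\theta_0,0)$, the loglikelihood is $n\ell(\theta;\tau,U)$, and $(\tau,A)$ has density
\[
b(\tau,U,1/n)\exp\{n\ell(\theta;\tau,U)\}\{1+O(n^{-N})\}
\]
with respect to a measure $d\tau\,\nu_n(dA)$ free of $\theta$. Here $\ell$ and $b>0$ are smooth, $\ell(\cdot\,;\tau,0)$ has a nondegenerate maximum at $\tau$, and $K(\tau,u)=-\max_\theta\ell(\theta;\tau,u)$ is $O(\|u\|^2)$.
\item[(A2)] For each $\delta>0$ the event $|\tau-\theta|+\|U\|>\delta$ is negligible under $\theta$. Moreover $P_\theta(\|U\|>x)\le Ce^{-cnx^2}$ for $0\le x\le c$.
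\item[(A3)] If $F(a,u)$ is smooth and $a$ is finite-dimensional, then $E_\theta F(a,U)$ has an asymptotic expansion in powers of $1/n$ with coefficients smooth in $(a,\theta)$. Under any sequence $\theta_n\to\theta$, $X$ converges in distribution to a centred Gaussian vector $\xi_\theta$ whose support is $\cU$.
\end{enumerate}

Expectations of functions of $U$ are restricted to $\|U\|\le c$. By (A2) and Markov's inequality, the conditional probability given $A$ that $\tau$ leaves a fixed neighbourhood of $\theta$ is $O(e^{-cn})$, unless $A$ lies in a negligible set. Conditional statements under $\theta$ exclude that set and assume $\|U\|\le c$. Estimators are the maximizers near $\theta_0$; global maximizers may be used if they differ from these only on a negligible event.

We speak of the \emph{ancillary case} when $\tau=\hat\theta$ and $K\equiv0$. For an exact ancillary, the conditional density of $\hat\theta$ is its value at $\theta=\hat\theta$ multiplied by $\exp\{L(\theta)-L(\hat\theta)\}$, so (A1) is then only a smoothness requirement. Our comparisons of $p$-values do not need the ancillary case, and the next lemma shows that they apply to independent, identically distributed samples in general. Its construction adapts the quantile contours of Fraser, Fraser and Staicu (2010).

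\begin{lemma}
Let $Y_i=q_\theta(e_i)$ have a smooth positive density $f(\cdot\,;\theta)$ on an open subset of Euclidean space. Here the $e_i$ are independent with density $f(\cdot\,;\theta_0)$, and $q_\theta$ is a smooth family of diffeomorphisms of that set with $q_{\theta_0}=\id$. Suppose the score $\dot l(e)$ at $\theta_0$ has nonsingular variance, and put
\[
w(e;\theta,\tau)=(w_1,w_2)=\Bigl(\log\frac{f(q_\tau e;\theta)}{f(q_\tau e;\tau)},\ \dot l(q_\theta^{-1}q_\tau e)\Bigr).
\]
Suppose that $w(q_{\tau'}^{-1}q_{\theta'}e;\theta,\tau)$ and its parameter derivatives, up to a sufficiently high order, are bounded near $\theta_0$ by a function of $e$ having a finite exponential moment. Then {\rm(A1)--(A3)} hold. If the $q_\theta$ form a group, we are in the ancillary case and $A$ is the maximal invariant.
\end{lemma}
\emph{Proof.} See Appendix. \endex

For scalar observations one can take $q_\theta=F_\theta^{-1}\circ F_{\theta_0}$, where $F_\theta$ is the distribution function.

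The ancillary case also covers curved exponential families whose canonical mean $y$ has a locally uniform saddlepoint expansion (Jensen (1995)). The exponent of that expansion is $L(\theta)-L(\hat\theta)-nD(y)$, where $D(y)$ is the Kullback--Leibler divergence from the saturated fit to $\hat\theta$. The Morse lemma gives coordinates $(\hat\theta,u)$ with $D=|u|^2/2$. Take $A=U=u$, an approximate ancillary, and absorb $e^{-n|u|^2/2}$ into $\nu_n$. Then (A1) holds, and (A2) and (A3) follow from Chernoff's bound and Laplace's method.

Put $\rho=hR$. Since $\rho^2$ is $\hat\psi^2$ times a positive smooth function, $\rho$ is smooth in $(\tau,U)$. Since also $\tilde\phi=\hat\phi$ when $\hat\psi=0$, the pair $(\rho,\tilde\phi)$ can replace $\tau$ as local coordinates. Under $P_\phi$ its conditional density given $A$ is proportional to
\begin{equation}\label{dens}
\beta(\rho,\tilde\phi,U,1/n)\exp\{-n(\tfrac12\rho^2+\Delta+K)\}\{1+O(n^{-N})\},
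\end{equation}
where $\beta>0$ is smooth and $\Delta=\ell(0,\tilde\phi)-\ell(0,\phi)$. By Taylor's theorem, $\Delta$ is a quadratic form in $\tilde\phi-\phi$ with smooth coefficients. Its Hessian at $\tilde\phi=\phi$ is the observed nuisance information $\tilde\jmath=-\ell_{\phi\phi}(\tilde\theta)$.

A \emph{pivot} is a statistic that on $\mathcal N$ has the form
\[
T=n^{1/2}t(\rho,\tilde\phi,U,1/n),\qquad t_0(\rho,\phi,u):=t(\rho,\phi,u,0)=\rho+O(\rho^2+\|u\|^2),
\]
with $t$ smooth. The Wald, score and adjusted statistics of DKYZ are pivots in this sense.

\section{Stability results for $R$ and other pivots}

The lemmas of this section hold under (A1)--(A3). The two theorems concern the ancillary case.

\subsection{$R$ is stable in relative error}

\begin{lemma}
For each pivot there is a smooth function $\zeta$ such that, for $|s|\le c$,
\[
P_\phi(T\ge n^{1/2}s\mid A)=\bar\Phi\{n^{1/2}\zeta(s,\phi,U,1/n)\}\{1+O(n^{-2})\}+O(e^{-cn}).
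\]
The function $\zeta_0=\zeta(s,\phi,u,0)$ is the increasing signed root of $2\{I(s)-\min I\}$, where $I(s)$ is the minimum of $\frac12\rho^2+\Delta+K$ subject to $t_0=s$. For $T=R$ in the ancillary case, $\zeta=s+n^{-1}\zeta_1+O(n^{-2})$, where
\[
\zeta_1(s,\phi,u)=\frac1s\log\frac{g(0,\phi,u)}{g(s,\phi,u)},\qquad g(s,\phi,u)=\frac{\beta(s,\phi,u,0)}{|\tilde\jmath(s,\phi,u)|^{1/2}}.
\]
\end{lemma}
\emph{Proof.} See Appendix. \endex

Define
\[
R^*=R+h\zeta_1(\rho,\tilde\phi,U),\qquad \Gamma(s,\phi)=\partial_u\zeta_1(s,\phi,0),
\]
so that $\Gamma(s,\phi)$ is a linear functional on $\cU$. For an exact ancillary, $R^*$ is Barndorff-Nielsen's statistic (Barndorff-Nielsen and Cox (1994, Chapter 6)), and $\bar\Phi(R^*)$ is the standard approximation to the conditional $p$-value.

\begin{theorem}
In the ancillary case, uniformly for $|r|\le cn^{1/2}$,
\[
\frac{P_\phi(R\ge r\mid A)}{P_\phi(R\ge r)}=1-\frac{\lambda(r)}{n}\,\Gamma(hr,\phi)X+O\Bigl\{\frac{(1+|r|)(1+\|X\|^2)}{n^{3/2}}\Bigr\}.
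\]
The same expansion, with $r=R$ and $\phi=\tilde\phi$, holds for $\bar\Phi(R^*)/\hat p_R$.
\end{theorem}
\emph{Proof.}
Put $x_0=r+h\zeta_1(hr,\phi,0)$. The argument of $\bar\Phi$ in Lemma 2 is $x_0+\delta$, where
\[
\delta=n^{-1}\Gamma X+O\{h^3(1+\|X\|^2)\},\qquad |\delta|\le Cn^{-1}(1+\|X\|)\le Ch.
\]
Since $(\log\bar\Phi)'=-\lambda$ and $0<\lambda'<1$, we have
\[
\log\{\bar\Phi(x_0+\delta)/\bar\Phi(x_0)\}=-\lambda(r)\delta+O(h|\delta|).
\]
This quantity is bounded, and its square is at most $C(1+|r|)h^3(1+\|X\|^2)$. Hence
\begin{equation}\label{cond}
\frac{P_\phi(R\ge r\mid A)}{\bar\Phi(x_0)}=1-n^{-1}\lambda(r)\Gamma X+O\{(1+|r|)h^3(1+\|X\|^2)\}.
\end{equation}
The term $O(e^{-cn})$ has been absorbed, which is possible when $h|r|$ is below a small enough constant.

Now average over $A$. By (A2), $E\|X\|^2=O(1)$ and $E(\Gamma U)=O(h)$. By (A3) the latter is then $O(n^{-1})$, so $E(\Gamma X)=O(h)$. The excluded values of $A$ contribute $O(e^{-cn})$. Therefore
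\begin{equation}\label{marg}
P_\phi(R\ge r)=\bar\Phi(x_0)[1+O\{(1+|r|)h^3\}].
\end{equation}
Dividing \eqref{cond} by \eqref{marg} gives the first assertion. For the second, note that $R^*$ has the form $x_0+\delta$ with $r=R$ and $\phi=\tilde\phi$, and that \eqref{marg} is uniform in $\phi$.
\endex

Since $X=O_p(1)$ under alternatives too, the relative error of the bootstrap is $O_p(n^{-1})$ under the null and $O_p(n^{-1/2})$ under fixed nearby alternatives, where the $p$-value is exponentially small. Equation \eqref{marg} also identifies what the bootstrap computes: it is the $R^*$ approximation with $U$ set to zero.

\subsection{Stability of other pivots to any order}

Let $\cG$ be the set of formal series
\[
S(r,v;\phi)=r+\sum_{j\ge1}h^jS_j(r,v;\phi),
\]
where each $S_j$ is a continuous polynomial in $(r,v)\in\mathbb R\times\cU$ with coefficients smooth in $\phi$. It is a group under composition in $r$. The series free of $v$ form a subgroup $\cG_0$. Only finitely many terms are used in any one statement.

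Put $Z=n^{1/2}(\tilde\phi-\phi)$, and let $\mathcal E$ be the event that $|R|$, $|Z|$ and $\|X\|$ are at most $\log n$. The symbol $\simeq$ means that, for each $k$, truncating the series before $h^k$ leaves an error $O(h^k\log^Cn)$. We identify $S\in\cG$ with any statistic that is $\simeq S(R,X;\tilde\phi)$ on $\mathcal E$. By Taylor's theorem every pivot belongs to $\cG$.

For $S,\breve S\in\cG$, eliminate $r$ to write
\begin{equation}\label{D}
\breve S=S+\sum_{j\ge1}h^jD_j(S,v;\phi).
\end{equation}
For instance,
\[
D_1=\breve S_1-S_1,\qquad D_2=\breve S_2-S_2-S_1\,\partial_rD_1.
\]
We write $S\sim_k\breve S$ if \emph{$D_1,\ldots,D_{k-1}$ do not depend on $v$}. This says that $\breve S\circ S^{-1}\in\cG_0$ modulo $h^k$, so $\sim_k$ is an equivalence relation. For a polynomial $D$, put $\bar D(r;\phi)=E\,D(r,\xi_{(0,\phi)};\phi)$.

\begin{lemma}
Under $P_\phi$ the limits of $R$, $Z$ and $X$ are independent Gaussian vectors of full support. For $S\in\cG$ there are $\mathring H_S\in\cG$ and $H_S\in\cG_0$ such that, for $|x|\le2\log n$ and $\|X\|\le\log n$,
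\[
P_\phi(S\le x\mid A)\simeq\Phi\{\mathring H_S(x,X;\phi)\},\qquad P_\phi(S\le x)\simeq\Phi\{H_S(x;\phi)\}.
\]
Put $\cC S=\mathring H_S\circ S$ and $\cB S=H_S\circ S$, and let $j\ge1$.
\begin{enumerate}
\item[(a)] If $\breve S\equiv S+h^jD$ modulo $h^{j+1}$, then $\mathring H_{\breve S}\equiv\mathring H_S-h^jD$ and $H_{\breve S}\equiv H_S-h^j\bar D$ modulo $h^{j+1}$.
\item[(b)] If $\breve S=G\circ S$ with $G\equiv\id$ modulo $h^j$, then $\cC\breve S\equiv\cC S$ modulo $h^{j+2}$. If also $G\in\cG_0$, then $\cB\breve S\equiv\cB S$ modulo $h^{j+2}$.
\item[(c)] On $\mathcal E$, $\hat p^{(m)}_S\simeq\bar\Phi(\cB^mS)$. The conditional and marginal distribution functions of the two sides have the same expansions.
\end{enumerate}
\end{lemma}
\emph{Proof.} See Appendix. \endex

By (a), both $\cB$ and $\cC$ preserve congruences. We shall also use the following consequence of full support. If two series first differ at order $h^j$, then for some $\phi$ the difference between the corresponding statistics, divided by $h^j$, has a limit in distribution that is not identically zero. The same is true of the corresponding distribution functions at a suitable $x$. Conversely, carrying one extra term removes the logarithm from the error. Thus \emph{agreement to $O_p(h^k)$ for every $\phi$ is the same as congruence modulo $h^k$}.

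\begin{lemma}
Let $S,\breve S\in\cG$ and $m\ge1$.
\begin{enumerate}
\item[(a)] $\cC^m\breve S\equiv\cC^mS$ modulo $h^{2m+1}$.
\item[(b)] If $\breve S\circ S^{-1}\in\cG_0$, then $\cB^m\breve S\equiv\cB^mS$ modulo $h^{2m+1}$.
\item[(c)] If $\cB^m\breve S\equiv\cB^mS$ modulo $h^k$, then $S\sim_k\breve S$. The converse holds for $k\le2m+1$.
\end{enumerate}
\end{lemma}
\emph{Proof.}
Any two series are congruent modulo $h$, and by Lemma 3(b) each application of $\cC$ gains a factor $h^2$. This proves (a). The same induction proves (b), because $\cB\breve S\circ(\cB S)^{-1}=H_{\breve S}\circ\breve S\circ S^{-1}\circ H_S^{-1}$ remains in $\cG_0$.

The first part of (c) holds because $\cB^mS\circ S^{-1}$ and $\cB^m\breve S\circ\breve S^{-1}$ lie in $\cG_0$. For the converse, write $\breve S\equiv G\circ S$ modulo $h^k$ with $G\in\cG_0$. Then $\cB^m\breve S\equiv\cB^m(G\circ S)$ modulo $h^k$, and (b) applies.
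\endex

The reference pivot for stability is $R^{[m]}=\cC^mR$.

\begin{theorem}
In the ancillary case, let $T$ be a pivot and let $k\le2m+1$.
\begin{enumerate}
\item[(i)] A series $S\in\cG$ is conditionally standard normal to error $O_p(n^{-k/2})$, for every $\phi$, if and only if $S\equiv R^{[m]}$ modulo $h^k$.
\item[(ii)] The $p$-value $\hat p_T^{(m)}$ is conditionally uniform to error $O_p(n^{-k/2})$, for every $\phi$, if and only if $T\sim_kR^{[m]}$.
\item[(iii)] For $k=2$ or $3$, $T$ is stable to order $k$ if and only if $T\sim_kR^*$.
\end{enumerate}
\end{theorem}
\emph{Proof.}
Congruences are modulo $h^k$. Lemma 4(a), applied to $R$ and $\cC R$, gives $\cC R^{[m]}\equiv R^{[m]}$, that is, $\mathring H_{R^{[m]}}\equiv\id$. So every series congruent to $R^{[m]}$ is conditionally standard normal to the stated order. Conversely, if $\mathring H_S\equiv\id$, then $S\equiv\cC S\equiv\cdots\equiv\cC^mS\equiv R^{[m]}$. This proves (i).

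Averaging over $A$ gives $H_{R^{[m]}}\equiv\id$, so $\cB^mR^{[m]}\equiv R^{[m]}$. By (i) and Lemma 3(c), $\hat p_T^{(m)}$ is conditionally uniform exactly when $\cB^mT\equiv\cB^mR^{[m]}$. Lemma 4(c) now gives (ii).

Stability means $H_T\equiv\mathring H_T$, or equivalently $\cB T\equiv\cC T$. For $k\le3$ we have $\cC T\equiv R^{[1]}\equiv\cB R^{[1]}$, so by Lemma 4(c) stability is equivalent to $T\sim_kR^{[1]}$. Lemma 2 shows that $R^{[1]}\equiv R^*$ modulo $h^3$.
\endex

In the comparison \eqref{D} of $R^*$ with $R$, the coefficient $D_1$ is free of $v$, and the part of $D_2$ that involves $v$ is $\Gamma(0,\phi)v$. Hence $R$ is stable to third order if and only if $\Gamma(0,\cdot)$ vanishes. A pivot is stable to second order if and only if $T\sim_2R$.

\section{Comparison of $p$-values}

No ancillary is needed in this section. Agreement of $p$-values means agreement under $P_\phi$ for every $\phi$ near $\phi_0$.

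\begin{theorem}
Let $T$ and $\breve T$ be pivots, with coefficients $D_j$ defined by \eqref{D}.
\begin{enumerate}
\item[(i)] For $k\le2m+1$, $\hat p_T^{(m)}-\hat p_{\breve T}^{(m)}=O_p(n^{-k/2})$ if and only if $T\sim_k\breve T$. The condition is necessary for all $k$ and $m$.
\item[(ii)] If $D_j$ is the first coefficient that depends on $v$, and $j\le2m$, then
\[
\hat p_T^{(m)}-\hat p_{\breve T}^{(m)}=n^{-j/2}\Phi'(R)\{D_j(R,X;\phi)-\bar D_j(R;\phi)\}+O_p(n^{-(j+1)/2}).
\]
\item[(iii)] For every $k$, the exact $p$-values satisfy $p_T-p_{\breve T}=O_p(n^{-k/2})$ if and only if $T\sim_k\breve T$ and $D_1,\ldots,D_{k-2}$ do not depend on $\phi$.
\end{enumerate}
\end{theorem}
\emph{Proof.}
Part (i) follows from Lemmas 3(c) and 4(c).

For (ii), write $\breve T\equiv G\circ T+h^jD_j$ modulo $h^{j+1}$, where $G=r+\sum_{i<j}h^iD_i\in\cG_0$. By Lemma 3(a), one application of $\cB$ replaces the perturbation $h^jD_j$ by $h^j(D_j-\bar D_j)$, and further applications leave it unchanged. With Lemma 4(b), this gives
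\[
\cB^m\breve T\equiv\cB^mT+h^j(D_j-\bar D_j)\pmod{h^{j+1}}.
\]
Now apply $\bar\Phi$, and use $\tilde\phi=\phi+O_p(h)$.

For (iii), Lemma 3 gives $p_T\simeq\bar\Phi\{H_T(T;\phi)\}$ at the true $\phi$. If the $p$-values agree, $\breve T$ is therefore a nonrandom series in $T$ up to $O_p(h^k)$. Conversely, a nonrandom increasing transformation does not change an exact $p$-value, and an error of order $h^k$ changes it by $O_p(h^k)$, by the proof of Lemma 3(a). By full support, the condition is thus that
\[
\sum_jh^jD_j(T,X;\phi+hZ)
\]
be free of $X$ and $Z$ modulo $h^k$. If $D_1,\ldots,D_{i-2}$ are free of $\phi$, the coefficient of $h^i$ is $D_i+Z^\top\partial_\phi D_{i-1}$, with $D_0=0$. Induction on $i$ completes the proof.
\endex

For $k=2$ both criteria say that $\breve T_1-T_1$ is a polynomial in $R$ alone, which is the content of the two conditions in Theorem 3 of DKYZ. For $k=3$, part (i) gives a complete criterion for the ordinary bootstrap.

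The restriction $k\le2m+1$ cannot be relaxed. Let $(\hat\psi,\hat\phi)$ be bivariate normal with mean $\theta$ and variance $n^{-1}I$, and let $\breve T=R+he^{\tilde\phi}R^2$, so that $\breve T\sim_kR$ for all $k$. Here $Z$ is standard normal and independent of $R$. Carrying the proof of Lemma 3(b) one term further shows that $\cB$ sends a series $r+h^jG_j+\cdots$ to $r-\frac12h^{j+2}\partial_\phi^2G_j+\cdots$. Hence $\cB^m\breve T-R$ has leading term $(-\frac12)^mh^{2m+1}e^{\tilde\phi}R^2$.

In the tails, what matters is how closely the level sets of $T$ follow those of $R$ along $u=0$. Suppose that, for an integer $\mu\ge1$,
\begin{equation}\label{omega}
(\partial_\phi,\partial_u)\,t_0(\rho,\phi,0)=\rho^\mu\{\omega(\phi)+O(\rho)\},
\end{equation}
with $\omega$ continuous. Every pivot satisfies this with $\mu=1$. Write $\omega(\phi_0)=(\omega_\phi,\omega_u)$ and
\[
\sigma^2={\rm var}(\omega_u\xi_{\theta_0})+\omega_\phi^\top\tilde\jmath^{\,-1}\omega_\phi,
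\]
with $\tilde\jmath$ evaluated at $(0,\phi_0,0)$. Then $\sigma>0$ unless $\omega(\phi_0)=0$.

\begin{theorem}
Consider a sequence of data sets for which $\tilde\phi\to\phi_0$, $X$ is bounded, $R\to\infty$ and $R=o(n^{1/2})$. Put $\kappa=R^{\mu+1}n^{-\mu/2}$. If $\kappa$ is bounded, then
\[
\log(\hat p_T/\hat p_R)=\tfrac12\kappa^2\sigma^2-\kappa\,\omega_uX+o(1).
\]
If $\kappa\to\infty$ and $\sigma>0$, then $\hat p_T/\hat p_R\to\infty$.
\end{theorem}
\emph{Proof.} See Appendix. \endex

When $\sigma>0$, therefore, $\hat p_T/\hat p_R\to1$ uniformly over bounded $X$ if and only if $R=o(n^{\mu/(2\mu+2)})$. In the ancillary case, Theorem 1 allows $\hat p_R$ to be replaced here by $\bar\Phi(R^*)$. Beyond the boundary, bootstrapping $T$ understates the evidence against the null by an unbounded factor. The direction of this effect accords with the optimality of the likelihood ratio found by Bahadur (1967).

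\section{Examples}

Put $\hat J=-M''(\hat\psi)$ and $\tilde J=-M''(0)$. Let $\gamma(\tilde\phi,u)$ be the value at $\rho=0$ of $n^{1/2}M'''(\hat\psi)\hat J^{-3/2}$, and let $\gamma_u=\partial_u\gamma(\phi,0)$.

Example 1. {\it Wald and score statistics with observed information.} The four pivots considered by DKYZ are
\[
T_{WO}=\hat\psi\hat J^{1/2},\quad T_{SO}=\frac{M'(0)}{\hat J^{1/2}},\quad T_{WOC}=\hat\psi\tilde J^{1/2},\quad T_{SOC}=\frac{M'(0)}{\tilde J^{1/2}}.
\]
With $x=hT_{WO}$, expansion of $M$ about $\hat\psi$ gives
\[
\rho=x+\tfrac16\gamma x^2+O(x^3),\quad hT_{SO}=x+\tfrac12\gamma x^2+O(x^3),\quad \tilde J/\hat J=1+\gamma x+O(x^2).
\]
Hence each pivot has $t=\rho+a\gamma(\tilde\phi,u)\rho^2+O(\rho^3)$. The constant is $a=-\frac16$ for $T_{WO}$ and $T_{SOC}$, and $a=\frac13$ for $T_{SO}$ and $T_{WOC}$; for $R$ it is $0$. For two pivots of this form, Theorem 3 gives
\[
\hat p_T-\hat p_{\breve T}=n^{-1}(\breve a-a)\,\Phi'(R)R^2\,\gamma_uX+O_p(n^{-3/2}).
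\]
So, to third order, $T_{WO}$ always agrees with $T_{SOC}$, $T_{SO}$ with $T_{WOC}$, and $(2T_{WO}+T_{SO})/3$ with $R$. The three groups agree with one another if and only if $\gamma_u=0$.

Condition \eqref{omega} holds with $\mu=2$ and $\omega=a(\partial_\phi\gamma,\gamma_u)$. Unless this vanishes at $\phi_0$, the four $p$-values track that of $R$ precisely for $R=o(n^{1/3})$.

Example 2. {\it Wald and score statistics with expected information.} Replace $\hat J$ by the corresponding quantity $\hat I$ formed from the expected information $-n\ell_{\theta\theta}(\theta;\theta,0)$, at $\theta=\hat\theta$ or $\theta=\tilde\theta$. Let $\iota=\partial_u\log(\hat J/\hat I)$ at $\rho=0$, $u=0$. In the comparison with $R$, the part of $D_1$ that involves $v$ is $-\frac12r\iota v$ for the Wald pivots and $\frac12r\iota v$ for the score pivots. In the ancillary case these pivots are therefore stable to second order if and only if $\iota=0$.

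Condition \eqref{omega} holds with $\mu=1$ and $\omega=(0,\mp\frac12\iota)$. If $\iota\ne0$ at $\phi_0$, the range of agreement with $R$ is $R=o(n^{1/4})$. The preference for observed information (Efron and Hinkley (1978)) thus appears as the gap between the exponents $\frac13$ and $\frac14$.

Example 3. {\it Cauchy model.} Let the $Y_i$ be Cauchy with location $\psi$ and scale $\phi$, and take $\theta_0=(0,1)$. As McCullagh (1992) observed, $1/Y_i$ is Cauchy with parameter $\theta/|\theta|^2$. So the configuration $A_1$, with entries $(Y_i-\hat\psi)/\hat\phi$, and the configuration $A_2$ of the reciprocals are both exact ancillaries.

Inversion preserves the null hypothesis and the value of $R$. By scale invariance, $P_\phi(R\ge r\mid A_i)$ is free of $\phi$. Its value $p_i$ at the observed $R$ is an exact conditional $p$-value. Lemma 1 applies to both ancillaries, with a bounded envelope, and the likelihood is unimodal (Copas (1975)). Let $X$ be the vector associated with $A_1$.

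\begin{theorem}
There is a smooth family of linear functionals $\Lambda(\rho)$, with $\Lambda(0)X$ asymptotically standard normal, such that under any sequence $(\psi_n,1)$ with $0\le\psi_n\le c$,
\[
p_1/p_2=1+2n^{-1}\lambda(R)\Lambda(\rho)X+O_p\{(1+|R|)n^{-3/2}\}.
\]
Consequently, under no such sequence does any statistic $p$ satisfy $p/p_i=1+o_p\{(1+|R|)/n\}$ for both $i=1$ and $i=2$.
\end{theorem}
\emph{Proof.}
By Lemma 2 and scale invariance, $p_i=\bar\Phi(R_i^*)[1+O_p\{(1+|R|)h^3\}]$, where $R_i^*$ is formed from $A_i$.

Let $nl(a,b)$ be the loglikelihood of the sample $A_1$ at location $a$ and scale $b$. Given $A_1$, the null density of $y=\hat\psi/\hat\phi$ is proportional to $\int e^{nl(-y,b)}\,db/b$. Also, $\rho$ is a function of $y$ with $\rho\,d\rho/dy=\hat\phi\,\ell_\psi(\tilde\theta)$. Laplace's method shows that $g$ is proportional to
\[
\rho\big/\{\hat\phi\,\ell_\psi(\tilde\theta)(\tilde\phi^2\tilde\jmath)^{1/2}\}.
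\]
At $\rho=0$ this equals $\hat\phi^{-2}|\hat\jmath|^{-1/2}$, a function of $A_1$, where $\hat\jmath=-\ell_{\theta\theta}(\hat\theta)$. Hence
\[
R_1^*=R+\frac1R\log\frac{Q\hat\phi}{\tilde\phi},\qquad Q=\frac{\tilde\phi\,\ell_\psi(\tilde\theta)\,(\tilde\phi^2\tilde\jmath)^{1/2}}{\rho\,\hat\phi^2|\hat\jmath|^{1/2}}.
\]
The map $\theta\mapsto\theta/|\theta|^2$ is conformal, it multiplies local lengths and $\phi$ by the same factor, and it preserves the line $\psi=0$. It therefore leaves $Q$ unchanged, while it sends $\hat\phi/\tilde\phi$ to $\hat\phi\tilde\phi/|\hat\theta|^2$. It follows that
\[
R_2^*-R_1^*=2R^{-1}\log(\tilde\phi/|\hat\theta|).
\]

Write $\log(\tilde\phi/|\hat\theta|)=\rho F(\rho,U)$, with $F$ smooth. At $u=0$, Poisson's integral formula gives
\[
\ell=\log\phi-\log\{(\psi-\hat\psi)^2+(\phi+\hat\phi)^2\}+\text{constant},
\]
which on $\psi=0$ is maximized at $\phi=|\hat\theta|$. So $F(\rho,0)=0$. With $\Lambda(\rho)=\partial_uF(\rho,0)$ we obtain $R_2^*-R_1^*=2n^{-1}\Lambda(\rho)X+O_p(h^3)$, and the expansion follows as in the proof of Theorem 1.

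To find $\Lambda(0)$, note that $\log(\tilde\phi/|\hat\theta|)=y\,\hat\jmath_{\psi\phi}/\hat\jmath_{\phi\phi}+O(y^2)$, and that $dy/d\rho=\sqrt2$ at the origin. Put $\alpha_i=2\arctan\{(Y_i-\hat\psi)/\hat\phi\}$. The likelihood equations are $\sum\sin\alpha_i=\sum\cos\alpha_i=0$, and differentiation gives
\[
\hat\phi^2\hat\jmath_{\psi\phi}=(2n)^{-1}\textstyle\sum\sin2\alpha_i,\qquad\hat\phi^2\hat\jmath_{\phi\phi}=\tfrac12+O(\|U\|).
\]
Thus $\Lambda(0)X=(2/n)^{1/2}\sum\sin2\alpha_i$. At the true parameter the angles are uniform, and $\sin2\alpha$ has variance $\frac12$ and is orthogonal to both scores. So $\Lambda(0)X$ is asymptotically standard normal.

By continuity, $\Lambda(\rho)\ne0$ for small $\rho$. Moreover $(1+|R|)/\lambda(R)=O_p(1)$ when $\psi_n\ge0$. Hence $p_1/p_2-1$ is not $o_p\{(1+|R|)/n\}$, which proves the last assertion.
\endex

By Theorem 1, $\hat p_R/p_i=1+O_p\{(1+|R|)/n\}$ for both ancillaries, so the bootstrap attains this lower bound in rate. The model also shows that the distinctions in Examples 1 and 2 are real. Differentiation gives $\iota U=n^{-1}\sum\cos2\alpha_i$, while $\gamma_uU$ is a combination of the averages of $\sin2\alpha_i$ and $\sin3\alpha_i$ in which the second has a nonzero coefficient.

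\section{Extension to adjusted profile likelihood}

Let $\bar M=M+B$, where $B(\psi)$ is a smooth function of $(\psi,\tau,U)$, as for the adjustment of Cox and Reid (1987). The signed root $\bar R$ formed from $\bar M$ is a pivot, with
\[
t=\rho+n^{-1}\varsigma(\rho,\tilde\phi,u)+O(n^{-2}),\qquad\varsigma=\{B(\hat\psi)-B(0)\}/\rho.
\]
Write $\varsigma_u(s,\phi)=\partial_u\varsigma(s,\phi,0)$. To second order the adjustment has no effect on $p$-values (Pierce and Bellio (2006); DKYZ). At the next order, Theorem 3 gives
\[
\hat p_R-\hat p_{\bar R}=n^{-1}\Phi'(R)\,\varsigma_u(0,\phi)X+O_p(n^{-3/2}).
\]

Now assume the ancillary case. By Theorem 2, $\bar R$ is stable to third order if and only if $\varsigma_u(0,\cdot)=\Gamma(0,\cdot)$. For the pivots of Example 1 formed from $\bar M$, the comparison with $R^*$ has $D_1$ free of $v$, and the part of $D_2$ that involves $v$ is $(ar^2\gamma_u+\varsigma_u-\Gamma)v$. They are stable to third order if and only if, in addition, $\gamma_u=0$. No adjustment can cancel the term in $r^2$.

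In the proof of Lemma 2 for $\bar R$, the signed root $y$ is $s-n^{-1}\varsigma(s,\phi,u)+O(n^{-2})$, and the factor $g$ changes by $O(n^{-1})$. Hence $\zeta_1$ is replaced by $\zeta_1-\varsigma$. Theorem 1 therefore holds for $\bar R$, over the same range, with $\Gamma-\varsigma_u$ in place of $\Gamma$.

\section{Vector-valued interest parameter}

Suppose now that $\psi$ is a vector. DKYZ showed that $W$ is stable to an absolute error of order $n^{-3/2}$. This result also has a relative form.

\begin{theorem}
In the ancillary case, uniformly for $0\le x\le cn$,
\[
\frac{P_\phi(W\ge x\mid A)}{P_\phi(W\ge x)}=1+O\{(1+x)(1+\|X\|)n^{-3/2}\}.
\]
\end{theorem}
\emph{Proof.}
Write $W/n=\hat\psi^\top V\hat\psi$, with $V$ smooth and positive definite, and put $\rho=V^{1/2}\hat\psi$. Then \eqref{dens} holds with $|\rho|^2$ in place of $\rho^2$. Integrating out $\tilde\phi$ leaves a density proportional to $g(\rho,U)e^{-n|\rho|^2/2}\{1+O(n^{-2})\}$, where $g>0$ is smooth, uniformly in $n$ and $\phi$. The average $\bar g(s,u)$ of $g$ over the sphere $|\rho|=s$ is smooth and even in $s$. Hence
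\[
\bar g(s,u)/\bar g(0,u)=\{\bar g(s,0)/\bar g(0,0)\}\{1+O(s^2\|u\|)\}.
\]
On an interval $[0,c_1n]$, the conditional density of $W$ is therefore
\[
C(A)f_n(x)\{1+O(x\|U\|/n+n^{-2})\},
\]
where $f_n$ is a probability density free of $A$ and within constant factors of a chi-squared density. The remaining mass is $O(e^{-cn})$.

A chi-squared variable has mean $O(1+x)$ given that it exceeds $x$. So, with $\bar F_n$ the tail of $f_n$ and $x\le cn$,
\[
P_\phi(W\ge x\mid A)=C(A)\bar F_n(x)[1+O\{(1+x)\|U\|/n+n^{-2}\}].
\]
Taking $x=0$ gives $C(A)=1+O(\|U\|/n+n^{-2})$. Averaging over $A$ and dividing completes the proof.
\endex

\section{Discussion}

The second-order theory gives no reason to prefer $R$ to a Wald or score pivot with observed information when $p$-values are found by simulation. The tails supply one. Bootstrapping $R$, or its adjusted version, gives protection against large deviations of the kind sought by Skovgaard (1996), while the other pivots in general lose it at $n^{1/3}$ or $n^{1/4}$. Once an ancillary has been chosen, Theorem 2 shows that the conditional $p$-value is unique to every order. Without that choice, Theorem 5 shows that the rate in Theorem 1 is the best available in general.

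Some limits should be stated. The results are local: they reach $p$-values as small as $e^{-cn}$, but the constant $c$ depends on the model, and distant alternatives would need global assumptions. The data are continuous and the dimension is fixed. We have verified (A1)--(A3) for identically distributed samples and curved exponential families, but not for regression or dependent data. Finally, Theorem 5 establishes optimality of the rate, and we make no claim about the constant.

\section*{Appendix}

\subsection*{Proof of Lemma 1}

Let $\tau$ be the root near $\theta_0$ of $\sum\dot l(q_\tau^{-1}Y_i)=0$, and let $A_i=q_\tau^{-1}Y_i$. Regard $w(e)$ as an element of a Sobolev space of functions of $(\theta,\tau)$ on a ball, of order so high that $(u,\theta,\tau)\mapsto u(\theta,\tau)$ is smooth. Put $\bar w=Ew(e)$ and $U=n^{-1}\sum w(A_i)-\bar w$. Let $\mathcal V$ be the closed linear span of the vectors $w(e)-\bar w$. Let $\pi u=u_2(\theta_0,\theta_0)$, so that $\pi w(e)=\dot l(e)$. Then $U$ lies in $\cU=\mathcal V\cap\ker\pi$.

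Set $\ell=\bar w_1+u_1$, and let $b$ be the absolute determinant of $\partial_\theta(\bar w_2+u_2)$ at $\theta=\tau$. Since $-\bar w_1$ is a Kullback--Leibler divergence and $u_1(\tau,\tau)=0$, the function $\ell$ has the properties listed in (A1).

The function $\bar w_2(\theta,\tau)=E_\tau\dot l(q_\theta^{-1}Y_1)$ vanishes on the diagonal, and its $\tau$-derivative at $(\theta_0,\theta_0)$ is the Fisher information. Its $\theta$-derivative there is therefore nonsingular. The estimating function is $\theta\mapsto(\bar w_2+U_2)(\theta,\tau)$, so on $\mathcal N$ the root is unique and $b>0$.

For fixed $\tau$, the substitution $y_i=q_\tau a_i$ turns $f(y_i;\theta)\,dy_i$ into
\[
\exp\{w_1(a_i;\theta,\tau)\}f(a_i;\theta_0)\,da_i.
\]
The coarea formula, used as in Skovgaard (1990), then gives the density $be^{n\ell}$ with respect to $d\tau\,\nu_n(da)$, where
\[
\nu_n(da)=\delta\bigl\{n^{-1}\textstyle\sum\dot l(a_i)\bigr\}\prod f(a_i;\theta_0)\,da_i.
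\]
The delta function denotes surface measure on the constraint set divided by the Jacobian of the constraint. This proves (A1).

If the $q_\theta$ form a group, then $\partial_\theta w_1$ at $\theta=\tau$ is a linear function of $\dot l(e)$. So $\partial_\theta\ell$ vanishes there for all $u\in\cU$, whence $\hat\theta=\tau$ and $K\equiv0$.

Next let $\theta'$ be the true parameter. Let $\Omega$ be the average over $i$ of the functions
\[
(\theta,\tau,\theta',\tau')\mapsto w(q_{\tau'}^{-1}q_{\theta'}e_i;\theta,\tau),
\]
taken in a Sobolev space of still higher order. Its distribution is free of the parameter. By the implicit function theorem, $(\tau,U)$ is a smooth function of $(\theta',\Omega)$, equal to $(\theta',0)$ at $\Omega=E\Omega$.

Bernstein's inequality in Hilbert space (Yurinskii (1976)) states that an average of independent, identically distributed vectors whose norm has an exponential moment satisfies $P(\|\Omega-E\Omega\|>x)\le Ce^{-cnx^2}$ for $0\le x\le1$. This gives (A2). The moments of $\Omega-E\Omega$ are polynomials in $1/n$, so Taylor's theorem gives the expansions in (A3).

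Finally, the central limit theorem and the delta method give $\xi_\theta=\Xi-C_\theta\pi\Xi$, where $C_\theta$ is linear and $\Xi$ is the Gaussian limit of $n^{-1/2}\sum\{w(e_i)-\bar w\}$. The support of $\Xi$ is $\mathcal V$. The map $v\mapsto v-C_\theta\pi v$ sends $\mathcal V$ into $\cU$, because $X\in\cU$, and it is the identity on $\cU$. So $\xi_\theta$ has support $\cU$.
\endex

\subsection*{Proof of Lemma 2}

Put $\epsilon=1/n$. Throughout, $\phi$, $u$ and the last argument of $t$ are treated as smooth parameters. Since $\partial_\rho t>0$, we may use $(t,\tilde\phi)$ as coordinates in \eqref{dens}. On a small fixed box the function $\frac12\rho^2+\Delta+K$ has a positive definite Hessian, and the conditional mass outside the box is $O(e^{-cn})$.

Integrate out $\tilde\phi$ by Laplace's method. The resulting exponent is $-n$ times the constrained minimum, which is a smooth function of $s$ with positive second derivative. Let $y=y(s)$ be the signed root of twice its excess over its least value. Then $y$ is a smooth coordinate, and its density is proportional to
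\[
\exp\{-ny^2/2+g_0(y)+\epsilon g_1(y)+O(\epsilon^2)\},
\]
with $g_0$ and $g_1$ smooth.

For $\zeta=y+\epsilon a_1(y)+\epsilon^2a_2(y)$ we have
\[
\log(\zeta'e^{-n\zeta^2/2})=-ny^2/2-ya_1+\epsilon(a_1'-\tfrac12a_1^2-ya_2)+O(\epsilon^2).
\]
Choose
\[
a_1=\frac{g_0(0)-g_0(y)}y,\qquad a_2=\frac{g_2(y)-g_2(0)}y,\qquad g_2=a_1'-\tfrac12a_1^2-g_1.
\]
These functions are smooth. With this choice, the density of $\zeta$ on a fixed interval about zero is proportional to $e^{-n\zeta^2/2}\{1+O(\epsilon^2)\}$. Normalizing and integrating gives the first assertion, and $\zeta_0$ is $y$ at $\epsilon=0$.

If $T=R$ and $K\equiv0$, the constrained minimum is $s^2/2$, attained at $\tilde\phi=\phi$. Then $y=s$ and $e^{g_0}$ is proportional to $g$, so $a_1=\zeta_1$.
\endex

\subsection*{Proof of Lemma 3}

In \eqref{dens} put $\rho=hr$, $\tilde\phi=\phi+hz$ and $U=hX$, with $\|X\|\le\log n$. Since $K$ and $\partial_uK$ vanish at $u=0$, the term $nK$ differs from a quantity free of $(r,z)$ by $O\{h\|X\|^2(|r|+|z|)\}$. The conditional density of $(R,Z)$ is thus at most $Ce^{-c(r^2+|z|^2)}$ on $\mathcal N$. With (A2), this shows that the complement of $\mathcal E$ has probability smaller than any power of $n$.

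On $\mathcal E$, Taylor's theorem shows that the density is
\begin{equation}\label{edge}
\simeq\Phi'(r)f_0(z)\Bigl\{1+\sum_{j\ge1}h^jf_j(r,z,X;\phi)\Bigr\},
\end{equation}
where $f_0$ is the $N(0,\tilde\jmath^{\,-1})$ density, with $\tilde\jmath$ evaluated at $(0,\phi,0)$, and the $f_j$ are polynomials. Together with (A3), this gives the joint limit of $(R,Z,X)$.

Substituting $\tilde\phi=\phi+hZ$ expresses $S$ as $R$ plus a series of polynomials in $(R,Z,X)$. What follows applies to any series of this kind. Each truncation is increasing in $R$ for $|R|\le3\log n$ and large $n$. So on $\mathcal E$ the event $S\le x$ lies between the events
\[
R\le r_n(x,Z,X)\pm h^k\log^Cn,
\]
where $r_n$ is the truncated inverse series. Integrate \eqref{edge} over $r\le r_n$, expand about $r=x$, and integrate over $z$. The multiples of $\Phi(x)$ at positive orders vanish because the total mass is one. This leaves
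\[
P_\phi(S\le x\mid A)\simeq\Phi(x)+\Phi'(x)\sum_{j\ge1}h^jP_j(x,X;\phi),
\]
with polynomials $P_j$.

By (A2) and (A3), $E_\phi P_j(x,X;\phi)$ has an expansion in nonnegative powers of $h$. Its coefficients are polynomial in $x$ and smooth in $\phi$, and its leading term is $\bar P_j$. So the marginal distribution has an expansion of the same form, free of $X$. Matching coefficients recursively writes each of the two expansions uniquely as $\Phi(H)$, with $H\in\cG$.

(a) Adding $h^jD(R,Z,X)$ to $S$ changes $r_n$ by $-h^jD(x,Z,X)$ to leading order. It therefore changes the conditional probability by
\begin{equation}\label{pert}
-h^j\Phi'(x)\int D(x,z,X)f_0(z)\,dz\pmod{h^{j+1}}.
\end{equation}
When $D$ is free of $z$ this gives the first congruence, and averaging gives the second.

(b) Write $G=r+h^jG_j+\cdots$. Define $S'$ by $G(S',X;\phi)=G(S,X;\tilde\phi)=\breve S$, where $\phi$ is the true value. Then
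\[
S'\equiv S+h^{j+1}Z^\top\partial_\phi G_j(R,X;\phi)\pmod{h^{j+2}}.
\]
As $f_0$ has mean zero, \eqref{pert} shows that $S'$ and $S$ have the same conditional distribution modulo $h^{j+2}$. The event $S'\le x$ is the event $\breve S\le G(x,X;\phi)$. Hence $\mathring H_{\breve S}\circ G\equiv\mathring H_S$, and composing with $S$ gives the first assertion. If $G\in\cG_0$, the threshold $G(x;\phi)$ is nonrandom, and averaging over $A$ gives $H_{\breve S}\circ G\equiv H_S$.

(c) The marginal expansion is uniform in $\phi$, so we may evaluate it at $\phi=\tilde\phi$ and $x=S$. This is the case $m=1$.

Suppose that $\hat p^{(m)}_S=\bar\Phi(S')+O(h^k)$ on $\mathcal E$, where $S'$ is a long enough truncation of $\cB^mS$. The derivative of $\Phi\{H_{S'}(x)\}$ with respect to $\Phi(x)$ is bounded for $|x|\le2\log n$, since $H_{S'}(x)-x$ and its derivative are $O(h\log^Cn)$. The same holds for $\mathring H_{S'}$. So the marginal and conditional distribution functions of $\bar\Phi(S')$ are within $O(h^k)$ of Lipschitz functions, and those of $\hat p_S^{(m)}$ differ from them by $O(h^k)$. Evaluating the marginal one at $\tilde\phi$ and the observed $p$-value gives $\hat p_S^{(m+1)}=\bar\Phi(\cB S')+O(h^k)$. As $k$ is arbitrary, the induction is complete.
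\endex

\subsection*{Proof of Theorem 4}

Let $s=hT$ be the observed value, and define $\varrho$ by $t_0(\varrho,\tilde\phi,0)=s$. By \eqref{omega} and the boundedness of $X$,
\[
\varrho=\rho+h\rho^\mu\{\omega_uX+o(1)\}+O(n^{-1}),
\]
and in particular $\varrho/\rho\to1$.

We apply Lemma 2 with $\phi=\tilde\phi$. At $u=0$, the point of the level set $t_0=s$ with nuisance coordinate $\tilde\phi+\delta$ has first coordinate $\varrho-\varrho^\mu\{\omega_\phi+o(1)\}^\top\delta$ for $\delta\to0$. The function to be minimized is thus
\[
\tfrac12\varrho^2-\varrho^{\mu+1}\{\omega_\phi+o(1)\}^\top\delta+\tfrac12\delta^\top\{\tilde\jmath+o(1)\}\delta.
\]
Its minimizer is $\delta=\varrho^{\mu+1}\{\tilde\jmath^{\,-1}\omega_\phi+o(1)\}$. Hence
\[
J:=n\rho\{\varrho-\zeta_0(s,\tilde\phi,0)\}=\tfrac12\kappa^2\{\omega_\phi^\top\tilde\jmath^{\,-1}\omega_\phi+o(1)\},
\]
and $J\ge0$ because $\delta=0$ is feasible.

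Now differentiate the minimum with respect to $u$ at $u=0$. The term $K$ contributes nothing, $\Delta$ contributes $O(|\delta|^2)$, and $\frac12\rho^2$ contributes $-\varrho^{\mu+1}\{\omega_u+o(1)\}$. Also $\min I=O(\|u\|^2)$. Therefore $\partial_u\zeta_0=-\varrho^\mu\{\omega_u+o(1)\}$.

Let $v$ be the value of $X$ in a bootstrap sample, and write $\zeta=\zeta(s,\tilde\phi,hv,1/n)$. Since $\kappa=n^{1/2}\rho^{\mu+1}$, the preceding formulae give
\begin{equation}\label{expo}
n\rho(\rho-\zeta)=\kappa\,\omega_u(v-X)+J+o(\kappa)(1+\|v\|)+O(\rho)(1+\|v\|^2).
\end{equation}
By Lemma 2, $\hat p_T/\bar\Phi(R)$ is $1+o(1)$ times the bootstrap expectation of
\[
\Psi(v)=\bar\Phi(n^{1/2}\zeta)/\bar\Phi(R),
\]
up to an error $O(e^{-cn})/\bar\Phi(R)$. This error tends to zero because $\rho\to0$. For bounded $v$ we have $\zeta/\rho\to1$, and so $\log\Psi(v)=n\rho(\rho-\zeta)\{1+o(1)\}$.

Suppose that $\kappa$ is bounded. Concavity of $\log\bar\Phi$ and \eqref{expo} give
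\[
\log\Psi(v)\le C(1+\|v\|+\rho\|v\|^2).
\]
So $\Psi$ is uniformly integrable, by (A2). By (A3) and the Gaussian moment generating function,
\[
\log\{\hat p_T/\bar\Phi(R)\}=-\kappa\,\omega_uX+J+\tfrac12\kappa^2{\rm var}(\omega_u\xi_{\theta_0})+o(1).
\]
For $T=R$, only the last term of \eqref{expo} is present, whatever the size of $\kappa$. Hence $\hat p_R/\bar\Phi(R)\to1$, and the first assertion follows.

Suppose finally that $\kappa\to\infty$ and $\sigma>0$. If $\omega_u\ne0$, choose an open ball of values $v$ on which $\omega_u(v-X)\ge1$ for all the data sets in the sequence. If $\omega_u=0$, choose any open ball; then $J$ is of exact order $\kappa^2$. In either case \eqref{expo} tends to infinity uniformly on the ball. By (A3), the bootstrap probability of the ball is bounded away from zero. Hence $\hat p_T/\bar\Phi(R)\to\infty$.
\endex

\section*{References}
\begin{enumerate}
\item Bahadur, R.\ R.\ (1967). An optimal property of the likelihood ratio statistic. {\it Proc.\ Fifth Berkeley Symp.\ Math.\ Statist.\ Probab.} {\bf 1}, 13--26.
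\item Barndorff-Nielsen, O.\ E.\ (1986). Inference on full or partial parameters based on the standardized signed log likelihood ratio. {\it Biometrika} {\bf 73}, 307--22.
\item Barndorff-Nielsen, O.\ E.\ and Cox, D.\ R.\ (1994). {\it Inference and Asymptotics}. Chapman \& Hall, London.
\item Barndorff-Nielsen, O.\ E.\ and Wood, A.\ T.\ A.\ (1998). On large deviations and choice of ancillary for $p^*$ and $r^*$. {\it Bernoulli} {\bf 4}, 35--63.
\item Beran, R.\ (1988). Prepivoting test statistics: a bootstrap view of asymptotic refinements. {\it J.\ Amer.\ Statist.\ Assoc.} {\bf 83}, 687--97.
\item Copas, J.\ B.\ (1975). On the unimodality of the likelihood for the Cauchy distribution. {\it Biometrika} {\bf 62}, 701--4.
\item Cox, D.\ R.\ and Reid, N.\ (1987). Parameter orthogonality and approximate conditional inference. {\it J.\ R.\ Statist.\ Soc.} B {\bf 49}, 1--39.
\item DiCiccio, T.\ J., Kuffner, T.\ A.\ and Young, G.\ A.\ (2017). The formal relationship between analytic and bootstrap approaches to parametric inference. {\it J.\ Statist.\ Plann.\ Inference} {\bf 191}, 81--7.
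\item DiCiccio, T.\ J., Kuffner, T.\ A., Young, G.\ A.\ and Zaretzki, R.\ (2015). Stability and uniqueness of $p$-values for likelihood-based inference. {\it Statist.\ Sinica} {\bf 25}, 1355--76. arXiv:1503.05890.
\item DiCiccio, T.\ J., Martin, M.\ A.\ and Stern, S.\ E.\ (2001). Simple and accurate one-sided inference from signed roots of likelihood ratios. {\it Can.\ J.\ Statist.} {\bf 29}, 67--76.
\item DiCiccio, T.\ J.\ and Young, G.\ A.\ (2008). Conditional properties of unconditional parametric bootstrap procedures for inference in exponential families. {\it Biometrika} {\bf 95}, 747--58.
\item Efron, B.\ and Hinkley, D.\ V.\ (1978). Assessing the accuracy of the maximum likelihood estimator: observed versus expected Fisher information. {\it Biometrika} {\bf 65}, 457--87.
\item Fraser, A.\ M., Fraser, D.\ A.\ S.\ and Staicu, A.-M.\ (2010). Second order ancillary: a differential view from continuity. {\it Bernoulli} {\bf 16}, 1208--23.
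\item Fraser, D.\ A.\ S.\ and Rousseau, J.\ (2008). Studentization and deriving accurate $p$-values. {\it Biometrika} {\bf 95}, 1--16.
\item Jensen, J.\ L.\ (1992). The modified signed likelihood statistic and saddlepoint approximations. {\it Biometrika} {\bf 79}, 693--703.
\item Jensen, J.\ L.\ (1995). {\it Saddlepoint Approximations}. Oxford University Press, Oxford.
\item Lee, S.\ M.\ S.\ and Young, G.\ A.\ (2005). Parametric bootstrapping with nuisance parameters. {\it Statist.\ Probab.\ Lett.} {\bf 71}, 143--53.
\item McCullagh, P.\ (1984). Local sufficiency. {\it Biometrika} {\bf 71}, 233--44.
\item McCullagh, P.\ (1992). Conditional inference and Cauchy models. {\it Biometrika} {\bf 79}, 247--59.
\item Pierce, D.\ A.\ and Bellio, R.\ (2006). Effects of the reference set on frequentist inferences. {\it Biometrika} {\bf 93}, 425--38.
\item Severini, T.\ A.\ (1990). Conditional properties of likelihood-based significance tests. {\it Biometrika} {\bf 77}, 343--52.
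\item Skovgaard, I.\ M.\ (1990). On the density of minimum contrast estimators. {\it Ann.\ Statist.} {\bf 18}, 779--89.
\item Skovgaard, I.\ M.\ (1996). An explicit large-deviation approximation to one-parameter tests. {\it Bernoulli} {\bf 2}, 145--65.
\item Tuvaandorj, P.\ (2026). Bootstrap likelihood ratio tests: quotient geometry and conditional inference. arXiv:2611.37598.
\item Yurinskii, V.\ V.\ (1976). Exponential inequalities for sums of random vectors. {\it J.\ Multivariate Anal.} {\bf 6}, 473--99.
\end{enumerate}

\end{document}
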